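# A short self-contained proof of the oracle inequality for ρ-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Baraud and Birgé's *Rho-estimators revisited*, in its single-model and model-selection forms, under the original hypotheses and with smaller constants. Earlier proofs rely on Talagrand's concentration inequality for empirical processes. We replace it by an exponential inequality that follows in half a page from Jensen's inequality and induction. No result on concentration, empirical processes or ρ-estimation is assumed.

## 1. The theorem of Baraud and Birgé

We use the setting of [1] and the numbering of its arXiv version 5.

**Models.** Let $X_1,\dots,X_n$ be independent, with values in arbitrary measurable spaces and with arbitrary joint law $P=\bigotimes_i P_i$. For product probabilities put
$$h^2(Q,Q')=\sum_{i=1}^n\frac12\int\Big(\sqrt{dQ_i}-\sqrt{dQ_i'}\Big)^2 .$$
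Let $\mathcal Q$ be a countable set of product probabilities. A *representation* of $\mathcal Q$ is a choice of σ-finite dominating measures $\mu_i$ and of densities $q_i=dQ_i/d\mu_i$ for every $Q\in\mathcal Q$. Fix one. The $P_i$ need not be dominated by the $\mu_i$.

**The statistic.** Let $\psi:[0,\infty]\to[-1,1]$ be nondecreasing and Lipschitz, with $\psi(1/x)=-\psi(x)$. With the conventions $0/0=1$ and $a/0=\infty$ for $a>0$, set
$$\psi_i(Q,Q')=\psi\Big(\sqrt{q_i'(X_i)/q_i(X_i)}\Big),\qquad T(Q,Q')=\sum_{i=1}^n\psi_i(Q,Q').$$
Thus $T(Q,Q')=-T(Q',Q)$. The hypothesis on $\psi$ [1, Assumption 2] provides constants $a_0\ge1\ge a_1>0$ and $a_2^2\ge\max(1,6a_1)$. We need it only in the following summed form: for all $Q,Q'\in\mathcal Q$,
$$\mathbb E\,T(Q,Q')\le a_0h^2(P,Q)-a_1h^2(P,Q'),\tag{1}$$
$$\sum_{i=1}^n\mathbb E\,\psi_i(Q,Q')^2\le a_2^2\big[h^2(P,Q)+h^2(P,Q')\big].\tag{2}$$
The constants of [1] are
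$$\beta=\frac{a_1}{4a_2},\qquad \kappa=\frac{35a_2^2}{a_1}+74,\qquad \gamma=\frac{4(a_0+8)}{a_1}+2+\frac{84}{a_2^2}.$$

**The estimator.** Given a penalty $\operatorname{pen}:\mathcal Q\to\mathbb R$, let
$$\Upsilon(Q)=\sup_{Q'\in\mathcal Q}\big[T(Q,Q')-\operatorname{pen}(Q')\big]+\operatorname{pen}(Q).$$
A *ρ-estimator* $\widehat P$ is any measurable element of the $h$-closure of $\{Q\in\mathcal Q:\Upsilon(Q)<\inf\Upsilon+\kappa/25\}$.

**The dimension.** For $\overline P\in\mathcal Q$ write
$$\bar h^2=h^2(P,\overline P),\qquad r(Q)=\bar h^2+h^2(P,Q),\qquad Z(Q)=T(\overline P,Q)-\mathbb E\,T(\overline P,Q).$$
For $\mathcal S\subset\mathcal Q$ and $u>0$ (our $u$ is the $y^2$ of [1]), let
$$w_{\mathcal S}(u)=\mathbb E\sup_{Q\in\mathcal S,\ r(Q)<u}|Z(Q)|,$$
with $\sup\varnothing=0$. Let $w^*_{\mathcal S}(u)$ be the infimum of this quantity over all representations of $\mathcal S\cup\{\overline P\}$. The *ρ-dimension* is
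$$D^{\mathcal S}(P,\overline P)=\max\Big(1,\ \beta^2\sup\{u>0:\ w^*_{\mathcal S}(u)>a_1u/8\}\Big).$$
It is finite because $|Z|\le2n$.

For model selection, $\mathcal Q=\bigcup_m\mathcal Q_m$ is a countable union, with weights $\Delta_m\ge0$ such that $\sum_me^{-\Delta_m}\le1$.

**Theorem A** ([1, Theorem 1]). *Let $\operatorname{pen}=0$. For every $\overline P\in\mathcal Q$ and $\xi>0$, with probability at least $1-e^{-\xi}$,*
$$h^2(P,\widehat P)\le\gamma h^2(P,\overline P)+\frac{4\kappa}{a_1}\Big(\frac{D^{\mathcal Q}(P,\overline P)}{4.7}+1.49+\xi\Big).$$
*In particular, if $D^{\mathcal Q}$ is bounded by $D_n\ge1$, then $Ch^2(P,\widehat P)\le h^2(P,\mathcal Q)+D_n+\xi$ with probability at least $1-e^{-\xi}$, where $C>0$ depends only on $\psi$.*

**Theorem B** ([1, Theorem 2]). *Let $D_n(m)\ge0$ and $K\ge0$ satisfy $D^{\mathcal Q_m}(P,\overline P)\le D_n(m)+KD_n(m')$ for all $m,m'$, all $P$ and all $\overline P\in\mathcal Q_{m'}$. For some $\kappa_1\in\mathbb R$, let*
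$$\operatorname{pen}(Q)=\kappa_1+\kappa\inf_{m:\,Q\in\mathcal Q_m}\Big[\frac{D_n(m)}{4.7}+\Delta_m\Big].$$
*Then for every $\xi>0$, with probability at least $1-e^{-\xi}$,*
$$h^2(P,\widehat P)\le\inf_m\Big[\gamma h^2(P,\mathcal Q_m)+\frac{4\kappa}{a_1}\Big(\frac{K+1}{4.7}D_n(m)+\Delta_m\Big)\Big]+\frac{4\kappa}{a_1}(1.49+\xi).$$

In [1] both are deduced from a general statement, Theorem 5, which we also recover.

## 2. Previous proofs and what is new

The proof in [1] develops that of Baraud, Birgé and Sart [2]. It quotes Talagrand's inequality [12], in a version obtained by the entropy method of Ledoux [7] and Massart [9]. It applies that inequality on a central ball and on each of a geometric sequence of shells, optimizes several auxiliary parameters, and sums the failure probabilities.

The simplest later treatment I know is Lerasle's [8, Chapter 8]. It replaces this peeling argument by a homogeneity lemma, but still uses Talagrand's inequality. Khribch and Alquier [5] give a PAC-Bayesian analysis of a softmax version of the criterion. Their result concerns a different, randomized procedure, with a complexity term that depends on a prior.

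The proof below makes two changes.

1. Talagrand's inequality is replaced by Lemma 2, which is proved in full from Jensen's inequality. No entropy tensorization, isoperimetry, symmetrization or contraction principle is needed. To my knowledge this lemma and its proof are new.
2. The shell-by-shell estimates are replaced by one integral of an exponential function. This is a continuous form of peeling. Markov's inequality is then applied once, for all radii and all models together.

Two short elementary steps follow [1] and are reproved here: the change of representation and the final use of antisymmetry.

The argument gives a slightly stronger theorem. Put
$$L=\frac{5a_2^2}{a_1}<\frac{\kappa}{7},\qquad \gamma_0=\frac{4(a_0+8)}{a_1}+2+\frac{14}{a_2^2}<\gamma .$$

**Theorem 1.** *Assume (1) and (2), and fix $\overline P\in\mathcal Q$.*

*(a) If $D_m\ge D^{\mathcal Q_m}(P,\overline P)$, then*
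$$w_{\mathcal Q_m}(u)\le a_1u/8+8\bar h^2\qquad\text{for all }u>D_m/\beta^2.\tag{3}$$

*(b) Let $D_m\ge0$ be any numbers satisfying (3) for every $m$, and let $G\in\mathbb R$ satisfy*
$$\operatorname{pen}(Q)+G\ge L\inf_{m:\,Q\in\mathcal Q_m}(D_m+\Delta_m)\qquad\text{for all }Q\in\mathcal Q.\tag{4}$$
*Then for every $\xi>0$, with probability at least $1-e^{-\xi}$, every ρ-estimator satisfies*
$$h^2(P,\widehat P)\le\gamma_0\bar h^2-h^2(P,\mathcal Q)+\frac4{a_1}\Big[G+\operatorname{pen}(\overline P)+L(\xi+\log2)+\frac{\kappa}{50}\Big].\tag{5}$$

Compared with [1], the coefficient of $\xi$ in the bound and the required coefficient of $\Delta_m$ in the penalty are both divided by more than 7. Sections 3 and 4 prove Theorem 1. Section 5 checks that it contains the original statements.

## 3. An exponential inequality for suprema

For a bounded random variable $U$, write $\Lambda(U)=\log\mathbb Ee^U$ and $\omega_U=e^U/\mathbb Ee^U$. For bounded $U$ and $V$ we have $\Lambda(V)-\Lambda(U)=\log\mathbb E[\omega_Ue^{V-U}]$. Jensen's inequality for the probability density $\omega_U$ therefore gives
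$$\Lambda(U)-\Lambda(V)\le\mathbb E\big[\omega_U\,(U-V)\big].\tag{6}$$

**Lemma 2.** *Let $t$ range over a nonempty countable set, and let $S_t=\sum_{i=1}^ng_{i,t}(X_i)$. Suppose that the $g_{i,t}$ are measurable, that $\mathbb E\,g_{i,t}(X_i)=0$, and that $|g_{i,t}(x)-g_{i,t}(y)|\le b$ for all $i,t,x,y$. Then for every bounded family of real numbers $(d_t)$,*
$$\Lambda\Big(\sup_t\,[d_t+S_t]\Big)\le\mathbb E\sup_t\big[d_t+\Lambda(S_t)+e^bS_t\big].\tag{7}$$

*Proof.* The hypotheses give $|g_{i,t}|\le b$, so all the suprema below are bounded and measurable.

*The case $n=1$.* Let $H=\sup_t[d_t+S_t]$. As a function of $X_1$, $H$ has oscillation at most $b$, so $\omega_H\le e^b$. Fix $t$. Since $H-d_t-S_t\ge0$ and $\mathbb ES_t=0$, inequality (6) gives
$$\Lambda(H)-d_t-\Lambda(S_t)\le\mathbb E\big[\omega_H(H-d_t-S_t)\big]\le e^b(\mathbb EH-d_t).$$
Rearrange, and add $e^bS_t$ to both sides:
$$\Lambda(H)+e^b\big(d_t+S_t-\mathbb EH\big)\le d_t+\Lambda(S_t)+e^bS_t .$$
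Now take the supremum over $t$. The left side becomes $\Lambda(H)+e^b(H-\mathbb EH)$, whose expectation is $\Lambda(H)$. This proves (7).

*From $n-1$ to $n$.* Write $S_t=A_t+Y_t$ with $Y_t=g_{n,t}(X_n)$. Let $\mathbb E_n$ denote integration over $X_n$, and $\mathbb E'$ integration over $X_1,\dots,X_{n-1}$. Put
$$W=\sup_t\big[d_t+A_t+\Lambda(Y_t)+e^bY_t\big].$$
Then
$$\begin{aligned}
\log\mathbb E'\mathbb E_n\exp\Big(\sup_t[d_t+A_t+Y_t]\Big)
&\le\log\mathbb E'\exp(\mathbb E_nW)\\
&\le\mathbb E_n\log\mathbb E'e^{W}\\
&\le\mathbb E_n\mathbb E'\sup_t\big[d_t+\Lambda(A_t)+e^bA_t+\Lambda(Y_t)+e^bY_t\big].
\end{aligned}$$
The three lines are justified as follows.

- The first is the case $n=1$, with $X_1,\dots,X_{n-1}$ fixed and offsets $d_t+A_t$.
- For the second, fix $X_n$ and apply (6) under $\mathbb E'$ with $U=\mathbb E_nW$ and $V=W$. Then integrate over $X_n$. The right side of (6) integrates to zero, because $\omega_U$ does not depend on $X_n$.
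- The third is the induction hypothesis, with $X_n$ fixed and offsets $d_t+\Lambda(Y_t)+e^bY_t$.

By independence, $\Lambda(A_t)+\Lambda(Y_t)=\Lambda(S_t)$, which completes the proof. ∎

We will use only the case $d_t=0$. The offsets are there to carry the induction.

*Credit.* The induction step is the standard tensorization of infimum-convolution inequalities; see Maurey [10] and Bobkov and Götze [3]. Samson [11] applied inequalities of that type to suprema of sums. Inequality (7) is an analogue, for bounded variables, of the bound $\mathbb E\exp\sup_t[S_t-\frac12\mathbb ES_t^2]\le\exp(\mathbb E\sup_tS_t)$ for centred Gaussian processes; see Vitale [13]. Kanade, Rebeschini and Vaškevičius [4] also replace Talagrand's inequality by an exponential moment bound. Theirs concerns offset multiplier processes and relies on the exponential Efron–Stein inequality.

## 4. Proof of Theorem 1

### Part (a)

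Let $(\tilde\mu_i,\tilde q_i)$ be any other representation of $\mathcal Q_m\cup\{\overline P\}$, with corresponding $\widetilde T$ and $\widetilde Z$. Denote the two densities of $\overline P_i$ by $\bar p_i$ and $\tilde p_i$.

Put $\nu_i=\mu_i+\tilde\mu_i$. The density $d\overline P_i/d\nu_i$ is positive $\overline P_i$-almost surely, so the chain rule gives, for each $Q\in\mathcal Q_m$,
$$\frac{q_i}{\bar p_i}=\frac{dQ_i/d\nu_i}{d\overline P_i/d\nu_i}=\frac{\tilde q_i}{\tilde p_i}\qquad\overline P_i\text{-almost surely}.$$
By countability, these equalities hold for all $Q\in\mathcal Q_m$ outside a single $\overline P_i$-null set $N_i$. Let $N=\sum_i\mathbf 1_{N_i}(X_i)$. Since $\overline P_i(N_i)=0$,
$$\mathbb EN=\sum_i\int_{N_i}\Big(\sqrt{dP_i}-\sqrt{d\overline P_i}\Big)^2\le2\bar h^2 .$$

For all $Q\in\mathcal Q_m$ we have $|T(\overline P,Q)-\widetilde T(\overline P,Q)|\le2N$. Hence $|Z(Q)-\widetilde Z(Q)|\le2N+2\mathbb EN$, and this bound has expectation at most $8\bar h^2$. Taking the infimum over the second representation gives
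$$w_{\mathcal Q_m}(u)\le w^*_{\mathcal Q_m}(u)+8\bar h^2.$$
For $u>D_m/\beta^2$, the definition of the ρ-dimension gives $w^*_{\mathcal Q_m}(u)\le a_1u/8$. This proves (3). ∎

### Part (b)

Set
$$\lambda=\frac1L=\frac{a_1}{5a_2^2},\qquad c=\frac{\lambda a_1}{4},\qquad B=8e^{2\lambda}\bar h^2,\qquad u_m=\frac{D_m}{\beta^2}.$$
Then $cu_m=\frac45D_m\le D_m$. Since $a_2^2\ge6a_1$, we have $\lambda\le1/30$. Consequently
$$e^{2\lambda}\le1+2.1\lambda\le1.07,\qquad e^x\le1+x+0.51x^2\quad\text{for }|x|\le\lambda .$$

**Step 1: one ball.** By the last inequality, the bound $\log y\le y-1$, and (2),
$$\Lambda\big(\lambda Z(Q)\big)\le0.51\,\lambda^2a_2^2\,r(Q)=0.102\,\lambda a_1r(Q).$$
Let $u>u_m$. Apply Lemma 2 with $S_Q=\lambda Z(Q)$, $d_Q=0$ and $b=2\lambda$ on the set $\{Q\in\mathcal Q_m:r(Q)<u\}$. Using (3) and $0.102+1.07/8<1/4$, we obtain
$$\mathbb E\sup_{Q\in\mathcal Q_m,\ r(Q)<u}e^{\lambda Z(Q)}\le\exp\Big(0.102\,\lambda a_1u+\lambda e^{2\lambda}w_{\mathcal Q_m}(u)\Big)\le e^{cu+\lambda B}.\tag{8}$$
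This also holds when the set is empty.

**Step 2: all balls and all models.** For every $r\ge0$,
$$e^{-2cr}=\int_r^\infty2c\,e^{-2cv}\,dv\le\int_0^\infty2c\,e^{-2cv}\,\mathbf 1\{r<u_m+v\}\,dv.$$
Hence, by Tonelli's theorem and (8),
$$\mathbb E\sup_{Q\in\mathcal Q_m}e^{\lambda Z(Q)-2cr(Q)}\le\int_0^\infty2c\,e^{-2cv}e^{c(u_m+v)+\lambda B}\,dv\le2e^{D_m+\lambda B}.$$
Multiply by $e^{-D_m-\Delta_m-\lambda B}$ and sum over $m$. Condition (4) says that
$$e^{-\lambda(\operatorname{pen}(Q)+G)}\le\sup_{m:\,Q\in\mathcal Q_m}e^{-D_m-\Delta_m},$$
so we get
$$\mathbb E\sup_{Q\in\mathcal Q}\exp\Big(\lambda\Big[Z(Q)-\frac{a_1}2r(Q)-\operatorname{pen}(Q)-G-B\Big]\Big)\le2 .$$
By Markov's inequality, with probability at least $1-e^{-\xi}$ the square bracket is at most $L(\xi+\log2)$ for all $Q\in\mathcal Q$.

**Step 3: the estimator.** Work on this event. By (1), $T(\overline P,Q)\le Z(Q)+a_0\bar h^2-a_1h^2(P,Q)$. Therefore, for all $Q\in\mathcal Q$,
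$$T(\overline P,Q)-\operatorname{pen}(Q)+\operatorname{pen}(\overline P)\le R-\frac{a_1}2h^2(P,Q),\tag{9}$$
where
$$R=\Big(a_0+\frac{a_1}2+8e^{2\lambda}\Big)\bar h^2+G+\operatorname{pen}(\overline P)+L(\xi+\log2).$$

Taking the supremum over $Q$ in (9) gives $\Upsilon(\overline P)\le R-\frac{a_1}2h^2(P,\mathcal Q)$. On the other hand, by antisymmetry of $T$, the left side of (9) is at least $-\Upsilon(Q)$. So whenever $\Upsilon(Q)<\inf\Upsilon+\kappa/25$,
$$\frac{a_1}2h^2(P,Q)\le R+\Upsilon(Q)\le R+\Upsilon(\overline P)+\frac\kappa{25}\le2R-\frac{a_1}2h^2(P,\mathcal Q)+\frac\kappa{25}.$$
Since $h(P,\cdot)$ is continuous, the resulting bound on $h^2(P,Q)$ extends to the closure of this set of $Q$, and hence to $\widehat P$.

Finally, multiply by $2/a_1$. The coefficient of $\bar h^2$ is
$$\frac4{a_1}\Big(a_0+\frac{a_1}2+8e^{2\lambda}\Big)\le\frac{4(a_0+8)}{a_1}+2+\frac{32\times2.1}{5a_2^2}\le\gamma_0,$$
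which gives (5). ∎

## 5. Recovering the original statements

Since $L<\kappa/7$ and $D_m,\Delta_m\ge0$, condition (4) holds whenever
$$\operatorname{pen}(Q)+G\ge\kappa\inf_{m:\,Q\in\mathcal Q_m}\Big[\frac{D_m}{4.7}+\Delta_m\Big]\qquad\text{for all }Q\in\mathcal Q.\tag{10}$$
Likewise, (5) implies
$$h^2(P,\widehat P)\le\gamma h^2(P,\overline P)-h^2(P,\mathcal Q)+\frac4{a_1}\big[G+\operatorname{pen}(\overline P)+\kappa(1.49+\xi)\big].\tag{11}$$
The right side of (11) is deterministic. We may therefore take an infimum of such bounds over $\overline P$ at no cost in probability, because the distribution function of $h^2(P,\widehat P)$ is right-continuous.

**Theorem A.** Take a single model with weight $0$, and set $D_m=D^{\mathcal Q}(P,\overline P)$ and $G=\kappa D_m/4.7$. Part (a) gives (3), and (10) holds with equality. Then (11) gives the first assertion. The second follows by taking the infimum over $\overline P$ and using $D_n\ge1$.

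**Theorem B.** Adding a constant to the penalty does not change $\Upsilon$, so assume $\kappa_1=0$. For $\overline P\in\mathcal Q_{m'}$, take
$$D_m=D_n(m)+KD_n(m'),\qquad G=\frac{\kappa KD_n(m')}{4.7}.$$
Part (a) gives (3), and (10) again holds with equality. Moreover,
$$G+\operatorname{pen}(\overline P)\le\kappa\Big[\frac{K+1}{4.7}D_n(m')+\Delta_{m'}\Big].$$
Insert this in (11) and take the infimum over $m'$ and $\overline P\in\mathcal Q_{m'}$.

**Theorem 5 of [1].** Its hypotheses are (3) and (10), with $G=G(P,\overline P)$ and $D_m=D_n(m)+4.7\,G/\kappa$. Its conclusion is (11).

## 6. Remark: Lemma 2 also yields Talagrand's inequality

This section is not needed for the theorem. It shows that Lemma 2 proves the kind of concentration bound that the earlier arguments import.

Suppose the centred functions $g_{i,t}$ take values in $[-1,1]$. Put
$$M=\sup_tS_t,\qquad \sigma^2=\sup_t\operatorname{Var}S_t,\qquad v=\sigma^2+4\,\mathbb EM,$$
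and note that $\mathbb EM\ge0$. For $0<\lambda<1$, comparison of power series gives
$$\Lambda(\lambda S_t)\le\frac{\sigma^2\lambda^2}{2(1-\lambda)},\qquad e^{2\lambda}-1\le\frac{2\lambda}{1-\lambda}.$$
Lemma 2, applied to $\lambda S_t$ with $b=2\lambda$, then gives
$$\Lambda\big(\lambda(M-\mathbb EM)\big)\le\frac{\sigma^2\lambda^2}{2(1-\lambda)}+\lambda(e^{2\lambda}-1)\,\mathbb EM\le\frac{v\lambda^2}{2(1-\lambda)}.$$
For $x>0$ and $v>0$, Markov's inequality with $\lambda/(1-\lambda)=\sqrt{2x/v}$ yields
$$\mathbb P\big(M>\mathbb EM+\sqrt{2vx}+x\big)\le e^{-x}.$$
The case $v=0$ is trivial. This is the Bernstein form of Talagrand's upper-tail inequality for independent, not necessarily identically distributed, variables. Klein and Rio [6] obtain the better variance factor $\sigma^2+2\,\mathbb EM$ by the entropy method.
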